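\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\sca}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diag}{Diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On nilsoliton metrics of nonsingular two-step algebras}
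\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret and Oscari proved that the Ricci operator of a nilsoliton on a nonsingular $2$-step nilpotent Lie algebra has exactly two eigenvalues, and that such a metric exists precisely when the $\Sl_m\times\Sl_n$-orbit of the bracket is closed. We give a short proof which quotes no result from invariant theory or on algebraic groups. It consists of taking two traces in the soliton equation and of choosing group elements of least operator norm. The existence criterion for a two-dimensional center is also proved directly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\ngo_1$ and $\ngo_2$ be real vector spaces of positive dimensions $m$ and $n$. A skew-symmetric bilinear map
$$
\mu:\ngo_1\times\ngo_1\longrightarrow\ngo_2
$$
makes $\ngo=\ngo_1\oplus\ngo_2$ a nilpotent Lie algebra in which $\ngo_2$ is central. An inner product with $\ngo_1\perp\ngo_2$ turns $\mu$ into a family of skew-symmetric operators $J_\mu(Z)$ on $\ngo_1$,
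$$
\la J_\mu(Z)X,Y\ra=\la\mu(X,Y),Z\ra, \qquad X,Y\in\ngo_1,\quad Z\in\ngo_2.
$$
One calls $\mu$ a {\it nonsingular} algebra of {\it type} $(n,m)$ if $J_\mu(Z)$ is invertible whenever $Z\ne0$, a property which is independent of the inner product.

There are two natural candidates for a best inner product on $\ngo$. The first is a {\it nilsoliton}, one for which the left-invariant metric on the simply connected group is a Ricci soliton. The second is one for which, in an orthonormal basis $\{Z_i\}$ of $\ngo_2$,
\begin{equation}\label{opt}
\sum_i J_\mu(Z_i)^2=aI, \qquad \tr J_\mu(Z_i)J_\mu(Z_j)=b\delta_{ij}, \qquad\mbox{with}\quad a,b<0.
\end{equation}
This is the {\it optimal Ricci tensor} condition of P. Eberlein \cite[Section 7]{Eb2}. In general it is the stronger of the two. J. Lauret and D. Oscari showed that for nonsingular algebras they agree (the full statement is Theorem \ref{main} together with Corollary \ref{cor}).

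\begin{theorem}\label{A}\cite[Theorems 1.1 and 2.16]{LO}
Every nilsoliton on a nonsingular algebra $\mu$ satisfies \eqref{opt}. A nilsoliton exists if and only if the orbit of $\mu$ under $\Sl_m\times\Sl_n$ is closed.
\end{theorem}

We know of two earlier proofs. In \cite{LO}, positivity of the Pfaffian form keeps the orbit away from zero. This locates $\mu$ in the stratification of \cite{L2}, and results of \cite{LW} on critical points of the square norm of the moment map then give the Ricci operator. The other proof, pointed out in \cite[Remark 2.17]{LO}, combines two results of Y. Nikolayevsky on the pre-Einstein derivation, \cite[Lemma 5]{N1} and \cite[Theorem 2]{N2}. The existence and uniqueness of that derivation come from the Levi--Mal'cev decomposition and Mostow's conjugacy theorem. For the closed orbit criterion, both proofs rely on the Kempf--Ness theorem \cite{KN} in the real form due to Richardson and Slodowy \cite{RS}. An elementary proof of the latter was given by B\"ohm and Lafuente \cite{BL}, who reduce to a torus and separate closed invariant sets by invariant functions.

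The aim of this paper is to replace all of this, including the appeal to the Kempf--Ness theorem, by two short lemmas. From the literature we take only the formula for the Ricci operator and the usual algebraic form of the soliton equation.

\begin{itemize}
\item In a suitable basis, the soliton equation reads $BJ_i+J_iB=c_iJ_i$, where $J_i=J_\mu(Z_i)$ and $B$ is the traceless part of the Ricci operator on $\ngo_1$. Its trace against $J_i^{-1}$ gives $c_i=0$, and then its trace against $J_i$ gives $B=0$. This is \eqref{opt} (Lemma \ref{traces}).

\item Under \eqref{opt}, write the terms of a convergent sequence in the orbit as $g_k\cdot\mu$, with $\|g_k\|$ as small as possible. If $g_k$ went to infinity, its limiting direction would fix $\mu$ and could be used to shorten $g_k$. So the orbit is closed (Lemma \ref{closed}).
\end{itemize}

Both arguments have antecedents. The first trace takes the place of \cite[Lemma 5]{N1}, and its conclusion also follows from the compactness theorem of Kaplan and Tiraboschi \cite[Theorem 2.1]{KT}. The second is a case of the familiar orthogonality between the Ricci operator and the derivations, which is the starting point of \cite{N2}. In Lemma \ref{closed}, the convexity is that of \cite{KN}, and the use of closest representatives modulo the stabilizer follows the pattern of the properness principle of Darvas and Rubinstein \cite[Theorem 3.4]{DR}. With the operator norm, that step becomes a single inequality.

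Nonsingular algebras of type $(2,m)$ have normal forms $\mu_\sca$ indexed by lists $\sca=\{(\zeta_1,k_1),\dots,(\zeta_r,k_r)\}$, with $\zeta_j\in\CC\smallsetminus\RR$ and $k_j\in\NN$. The next result is part of Nikolayevsky's classification \cite{N3}, and was reproved in \cite{LO} by means of degenerations and the invariant theory of binary forms. In Section \ref{two} we deduce it from \eqref{opt} without considering orbit closures.

\begin{theorem}\label{B}\cite[Theorem 1]{N3}, \cite[Theorem 1.2]{LO}
There is a nilsoliton on $\mu_\sca$ exactly when every $k_j$ equals $1$.
\end{theorem}

\section{Inner products on nonsingular algebras}\label{inner}

Call an inner product on $\ngo$ {\it adapted} if $\ngo_1\perp\ngo_2$. Nothing is lost by considering only these. Indeed, for an arbitrary inner product, $\ngo_2^\perp$ is the graph of a linear map $L:\ngo_1\to\ngo_2$, and the automorphism $X+Z\mapsto X+LX+Z$ pulls the inner product back to an adapted one.

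Fix an adapted $\ip$, and write block diagonal operators on $\ngo$ as pairs. The group $\Gl_m\times\Gl_n$ acts on the space of brackets $V=\Lambda^2\ngo_1^*\otimes\ngo_2$ by $(\psi,\varphi)\cdot\mu=\varphi\mu(\psi^{-1}\cdot,\psi^{-1}\cdot)$. If $\pi$ denotes the derivative of this action, then
\begin{align}
J_{(\psi,\varphi)\cdot\mu}(Z)&=(\psi^{-1})^tJ_\mu(\varphi^tZ)\psi^{-1}, \label{act}\\
J_{\pi(B,A)\mu}(Z)&=J_\mu(A^tZ)-B^tJ_\mu(Z)-J_\mu(Z)B. \label{pi}
\end{align}
A pair $(B,A)$ is a derivation of $\mu$ if and only if $\pi(B,A)\mu=0$. In particular, $(I,2I)$ is always a derivation. We give $V$ the inner product induced on tensors,
$$
\la\mu,\lambda\ra=-\sum_i\tr J_\mu(Z_i)J_\lambda(Z_i).
$$
Orthogonal pairs act isometrically on $V$, and $\pi(\alpha)$ is symmetric whenever the pair $\alpha$ is. We set
$$
G=\Sl_m\times\Sl_n, \qquad \pg=\{(B,A): B^t=B,\; A^t=A,\; \tr B=\tr A=0\}.
$$

\subsection{Ricci operator}
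The Ricci operator of $(\ngo,\mu,\ip)$ is the pair $\Ric_\mu=(R_1,R_2)$ given by
\begin{equation}\label{ric}
R_1=\tfrac12\sum_iJ_\mu(Z_i)^2, \qquad \la R_2Z,W\ra=-\tfrac14\tr J_\mu(Z)J_\mu(W),
\end{equation}
for any orthonormal basis $\{Z_i\}$ of $\ngo_2$ (see \cite[Proposition 2.5]{Eb1}). By \eqref{pi}, every symmetric pair $(B,A)$ satisfies
\begin{equation}\label{mom}
\la\pi(B,A)\mu,\mu\ra=4\tr BR_1+4\tr AR_2.
\end{equation}

Let $\mu\ne0$. Condition \eqref{opt} says that $R_1$ and $R_2$ are scalar, the signs being automatic because $ma=nb=-\|\mu\|^2$. By \eqref{mom}, it is therefore equivalent to
\begin{equation}\label{crit}
\la\pi(\alpha)\mu,\mu\ra=0 \qquad\mbox{for all } \alpha\in\pg.
\end{equation}

Every adapted inner product has the form $\la g\cdot,g\cdot\ra$ for a positive definite pair $g$, and any $g\in\Gl_m\times\Gl_n$ is an isometric isomorphism from $(\mu,\la g\cdot,g\cdot\ra)$ to $(g\cdot\mu,\ip)$. Rescaling the two blocks of $g$ only rescales $g\cdot\mu$, which has no effect on \eqref{opt}. Hence:

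\begin{quote}
$(\ast)$\; A nonzero $\mu$ admits an inner product satisfying \eqref{opt} if and only if some point of $G\cdot\mu$ satisfies \eqref{crit}.
\end{quote}

\subsection{Closed orbits}
The following lemma is the part of the theorem of \cite{KN,RS} that we need. It holds for any $\mu\in V$. For operators on $\ngo$, the symbol $\|\cdot\|$ stands for the operator norm.

\begin{lemma}\label{closed}
If $\mu$ satisfies \eqref{crit}, then $G\cdot\mu$ is closed in $V$.
\end{lemma}

\begin{proof}
Given $\beta\in\pg$, let $\mu_c$ be the component of $\mu$ in the $c$-eigenspace of the symmetric operator $\pi(\beta)$. Then
\begin{equation}\label{weights}
\|e^{t\beta}\cdot\mu\|^2=\sum_c e^{2ct}\|\mu_c\|^2, \qquad \sum_c c\,\|\mu_c\|^2=0,
\end{equation}
the second equality being \eqref{crit}. The first sum is convex in $t$. If it is bounded for $t\geq0$, then $\mu_c=0$ for all $c>0$, hence also for all $c<0$, and so $e^{t\beta}$ fixes $\mu$ for all $t\in\RR$.

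Now let $\lambda_k\in G\cdot\mu$ converge to $\lambda$. The set $\{g\in G:g\cdot\mu=\lambda_k\}$ is closed in $\End(\ngo)$, so it has an element $g_k$ of least norm. If a subsequence of $g_k$ is bounded, it has a limit point $g\in G$, and $\lambda=g\cdot\mu$ as required.

Otherwise $t_k:=\log\|g_k\|\to\infty$, and we may assume $t_k\geq1$. The polar decomposition gives $g_k=u_ke^{t_k\alpha_k}$, where $u_k\in\SO(m)\times\SO(n)$ and $\alpha_k\in\pg$ has largest eigenvalue $1$. As the $\alpha_k$ are traceless, they are bounded, and after passing to a subsequence $\alpha_k\to\alpha\in\pg$. By convexity,
$$
\|e^{t\alpha_k}\cdot\mu\|\leq\max\{\|\mu\|,\|\lambda_k\|\}, \qquad 0\leq t\leq t_k.
$$
Letting $k\to\infty$, we see that $\|e^{t\alpha}\cdot\mu\|$ is bounded for $t\geq0$. Thus $e^{-\alpha}$ fixes $\mu$, and $g_ke^{-\alpha}\in G$ also takes $\mu$ to $\lambda_k$. But $e^{\alpha_k}e^{-\alpha}\to I$, so for large $k$,
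$$
\|g_ke^{-\alpha}\|\leq\|e^{(t_k-1)\alpha_k}\|\,\|e^{\alpha_k}e^{-\alpha}\|\leq2e^{t_k-1}<\|g_k\|.
$$
This contradicts the choice of $g_k$.
\end{proof}

\subsection{Nilsolitons}
We work with the usual algebraic definition, which is equivalent to the Ricci soliton condition on the left-invariant metric by \cite[Proposition 1.1]{L1}.

\begin{definition}
An inner product is a {\it nilsoliton} for $\mu$ if $\Ric_\mu=cI+D$ for some $c\in\RR$ and $D\in\Der(\mu)$.
\end{definition}

\begin{lemma}\label{traces}
If $\mu$ is nonsingular and $\ip$ is a nilsoliton, then $R_1$ and $R_2$ are scalar, that is, \eqref{opt} holds.
\end{lemma}

\begin{proof}
Subtract from $D=\Ric_\mu-cI$ the multiple of $(I,2I)$ that makes its first block traceless. The result is a symmetric derivation $(B,A)$ with $\tr B=0$, such that $B-R_1$ and $A-R_2$ are scalar. Choose an orthonormal basis of $\ngo_2$ with $AZ_i=c_iZ_i$, and put $J_i=J_\mu(Z_i)$. By \eqref{pi},
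\begin{equation}\label{key}
BJ_i+J_iB=c_iJ_i.
\end{equation}
Multiplying \eqref{key} by $J_i^{-1}$ and taking the trace, we get $mc_i=2\tr B=0$. Hence $A=0$. Multiplying \eqref{key} by $J_i$ and taking the trace, we now get $\tr BJ_i^2=0$. Therefore
$$
\tr B^2=\tr BR_1=\tfrac12\sum_i\tr BJ_i^2=0,
$$
and $B=0$ because $B$ is symmetric.
\end{proof}

The two lemmas yield \cite[Theorem 2.16]{LO}, and with it Theorem \ref{A}.

\begin{theorem}\label{main}
For a nonsingular algebra $\mu$ of type $(n,m)$, these three properties are equivalent:
\begin{itemize}
\item[(i)] Some inner product on $\ngo$ satisfies \eqref{opt}.

\item[(ii)] Some inner product on $\ngo$ is a nilsoliton.

\item[(iii)] The orbit $(\Sl_m\times\Sl_n)\cdot\mu$ is closed in $V$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{LO}, part (ii) is also phrased in terms of the moment map $M(\lambda)=4\Ric_\lambda/\|\lambda\|^2$, using that $\ip$ is a nilsoliton for $\mu$ if and only if $\mu$ is a critical point of $F(\lambda)=\tr M(\lambda)^2$. This fact goes back to \cite{L1}, and can be checked as follows. Put $\alpha=M(\mu)$. By \eqref{mom}, the differential of $F$ at $\mu$ is twice that of the Rayleigh quotient
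$$
\lambda\longmapsto\tr\alpha M(\lambda)=\la\pi(\alpha)\lambda,\lambda\ra/\|\lambda\|^2.
$$
It thus vanishes if and only if $\pi(\alpha)\mu=c\mu$ for some $c\in\RR$. Since $\pi(I)\mu=-\mu$, this says that $\alpha+cI$ is a derivation.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{opt} holds, then $\Ric_\mu$ is a linear combination of $(I,I)$ and the derivation $(I,2I)$, so (i) implies (ii). The converse is Lemma \ref{traces}.

That (i) implies (iii) follows from $(\ast)$ and Lemma \ref{closed}. Conversely, a closed orbit has a point $\lambda$ of least norm. Differentiating $\|e^{t\alpha}\cdot\lambda\|^2$ at $t=0$, for $\alpha\in\pg$, shows that $\lambda$ satisfies \eqref{crit}, and (i) follows from $(\ast)$.
\end{proof}

\begin{corollary}\label{cor}
An adapted inner product on a nonsingular algebra is a nilsoliton if and only if it satisfies \eqref{opt}, if and only if its Ricci operator has exactly two distinct eigenvalues.
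\end{corollary}

\begin{proof}
The first equivalence was obtained above without changing the inner product. The second holds because, by \eqref{ric}, $R_1$ is negative definite and $R_2$ is positive definite.
\end{proof}

\begin{example}
In Lemma \ref{traces}, nonsingularity serves only to invert $J_\mu(Z_i)$ on one orthonormal eigenbasis of $R_2$. Invertibility for generic $Z$ would not be enough. For the sum of two Heisenberg algebras given by
$$
\mu(X_1,X_2)=2Z_1, \qquad \mu(X_3,X_4)=\mu(X_5,X_6)=\sqrt3\,Z_2
$$
in an orthonormal basis, one has $R_1=\Diag(-2I_2,-\tfrac32I_4)$ and $R_2=\Diag(2,3)$. Here $\Ric_\mu+6I$ is a derivation, but \eqref{opt} fails.
\end{example}

\section{Nilsolitons of type $(2,m)$}\label{two}

We first recall the normal forms. Let $\sca=\{(\zeta_1,k_1),\dots,(\zeta_r,k_r)\}$, repetitions allowed, with $\zeta_j=a_j+\mathrm{i}b_j$ and $b_j\ne0$. Denote by $T_j$ the real Jordan block of size $2k_j$ which has
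$\left[\begin{smallmatrix}-a_j&b_j\\-b_j&-a_j\end{smallmatrix}\right]$
along the diagonal and $I_2$ immediately above it. Denote by $E_j$ the matrix of the same size with ones on the antidiagonal and zeros elsewhere. Note that $E_jT_j$ is symmetric. In fixed orthonormal bases, $\mu=\mu_\sca$ is defined by taking $J_\mu(xZ_1+yZ_2)$ to be block diagonal, with blocks
\begin{equation}\label{blocks}
\begin{bmatrix}0&E_j(xT_j+yI)\\-E_j(xT_j+yI)&0\end{bmatrix}, \qquad j=1,\dots,r.
\end{equation}
Every nonsingular algebra of type $(2,m)$ is isomorphic to some $\mu_\sca$ (see \cite[Section 3]{LO}). It follows from \eqref{blocks} that
$$
T:=J_\mu(Z_2)^{-1}J_\mu(Z_1)=\Diag(T_1,T_1,\dots,T_r,T_r).
$$
So $T$ is diagonalizable over $\CC$ if and only if every $k_j$ equals $1$.

In the existence half of the next proof, the idea of rescaling the blocks and minimizing over $\Sl_2$ is Nikolayevsky's \cite[Section 3]{N3}. For nonsingular algebras the function to be minimized is evidently proper.

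\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\mu$ admits a nilsoliton. By Lemma \ref{traces} and $(\ast)$, some $\lambda=(\psi,\varphi)\cdot\mu$ satisfies \eqref{opt} for the fixed inner product. Choose an orthonormal basis $\{W_1,W_2\}$ of $\ngo_2$ with $\varphi^tW_2=cZ_2$, and write $\varphi^tW_1=pZ_1+qZ_2$, so that $c,p\ne0$. The skew-symmetric operators $K_i=J_\lambda(W_i)$ satisfy $K_1^2+K_2^2=aI$, so each $K_i^2$ commutes with both $K_1$ and $K_2$. For $S=K_2^{-1}K_1$ this gives
$$
SS^t=K_2^{-1}K_1^2K_2^{-1}=K_1K_2^{-2}K_1=S^tS.
$$
Thus $S$ is normal, and hence diagonalizable over $\CC$. Since $S=c^{-1}\psi(pT+qI)\psi^{-1}$ by \eqref{act}, the same is true of $T$, and every $k_j$ equals $1$.

Conversely, let every $k_j$ equal $1$. For $Z=xZ_1+yZ_2$, the square of the $j$-th block in \eqref{blocks} is
$$
-\left((y-a_jx)^2+b_j^2x^2\right)I_4=-\la Q_jZ,Z\ra I_4,
$$
with $Q_j$ symmetric and positive definite. The function $\varphi\mapsto\prod_j\tr(\varphi Q_j\varphi^t)$ tends to infinity with $\|\varphi\|$, so it attains a minimum on $\Sl_2$ at some $\varphi$. Set $\tau_j=\tr(\varphi Q_j\varphi^t)$ and $P_j=\tau_j^{-1}\varphi Q_j\varphi^t$. Differentiation along $e^{sA}\varphi$ gives $\sum_j\tr AP_j=0$ for every traceless symmetric $A$. As $\tr P_j=1$, it follows that $\sum_jP_j=\tfrac r2I$.

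Let $\psi$ act on the $j$-th block as the scalar $\tau_j^{1/4}$, and put $\lambda=(\psi,\varphi)\cdot\mu$. By \eqref{act}, the $j$-th block of $J_\lambda(Z)^2$ is $-\la P_jZ,Z\ra I_4$. Therefore
$$
J_\lambda(Z_1)^2+J_\lambda(Z_2)^2=-I, \qquad \tr J_\lambda(Z)^2=-2r\|Z\|^2.
$$
By polarization, $\lambda$ satisfies \eqref{opt}, and so $\mu$ admits a nilsoliton by Theorem \ref{main}.
\end{proof}

\end{document}
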